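\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\tc}{\,|\,}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Chaos and entropy production in recombination models]{Short proofs of uniform chaos and entropy production for generalized random transpositions}
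\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlinear recombination equation is the mean field limit of a system of $N$ strings that exchange random sets of letters. Caputo and Parisi proved that this system propagates chaos uniformly in time, and that its entropy production rate is bounded below uniformly in $N$. We give short, self-contained proofs of both theorems. The first uses the fact that a collision only permutes the entries of an array. The second uses the fact that suitable shuffles of groups of columns compose to the uniform distribution exactly. As a byproduct, the error in the propagation of chaos improves from $N^{-1/2}$ to the optimal order $N^{-1}$, and we obtain better entropy production constants for the one-point and uniform crossovers.
\end{abstract}

\maketitle

\section{Introduction}
Recombination is a classical quadratic evolution from population genetics \cite{Gei,RRS}. It has the structure of a Boltzmann equation in which the particles are strings, and two colliding strings trade some of their letters. Kac \cite{Kac} proposed to study equations of this type through a linear Markov process with many particles. His program calls for two estimates: one compares the particle system with the equation, and the other controls the relaxation of the particle system uniformly in its size.

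For recombinations, both estimates were obtained by Caputo and Parisi \cite{CP}, following a direct study of the nonlinear entropy production in \cite{CS}. The program has since been pursued for Ising systems \cite{CM} and for independent sets \cite{ACCMS}. The aim of this note is to give simpler proofs of the two main theorems of \cite{CP}, namely Theorems 1.5 and 1.8 there. No result of \cite{CP} is used, and the one known functional inequality that we need is proved in full. We first recall the model, and then state the theorems and compare the proofs.

\subsection{The nonlinear equation}
Let $[n]=\{1,\dots,n\}$ and $\Om=\prod_{i=1}^nX_i$, where $X_i=\{0,\dots,q_i\}$ and $q_i\geq1$. We write $\cP(\Om)$ for the probability measures on $\Om$, and $p_A$ for the marginal of $p\in\cP(\Om)$ on the sites in $A\subset[n]$. Given a probability $\nu$ on the subsets of $[n]$, the recombination equation is
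\begin{equation}\label{eq:boltz}
\frac{d}{dt}\,p_t=\sum_{A\subset[n]}\nu(A)\,p_{t,A}\otimes p_{t,A^c}-p_t,\qquad p_0=p.
\end{equation}
It has a unique solution in $\cP(\Om)$; see e.g.\ \cite{BBS}. Let $\pi=\otimes_{i}\pi_i$ be the product of the single site marginals of $p$. Set
\[
r(\nu)=\max_{i<i'}\,\nu\big(\{i,i'\}\subset A\text{ or }\{i,i'\}\subset A^c\big),\qquad D(\nu)=1-r(\nu),
\]
with $r(\nu)=0$ if $n=1$. The measure $\nu$ is \emph{separating} if $D(\nu)>0$. The two standard examples are the \emph{uniform crossover}, $\nu(A)=2^{-n}$, and the \emph{one-point crossover}, which is uniform on the $n+1$ sets $J_0=\emptyset$ and $J_s=\{1,\dots,s\}$, $s\in[n]$.

\subsection{The particle system}
A configuration $\eta\in\Om^N$ is an $N\times n$ array with entries $\eta_i(j)$. Its rows $\eta(j)$ are the particles, and its columns $\eta_i$ correspond to the sites. Let $\eta^{j,l,A}$ be the array obtained by exchanging $\eta_i(j)$ and $\eta_i(l)$ for every $i\in A$, and put $f^{j,l,A}(\eta)=f(\eta^{j,l,A})$. The particle system has generator
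\begin{equation}\label{eq:gen}
\cL_Nf=\frac1N\sum_{1\leq j<l\leq N}\sum_{A\subset[n]}\nu(A)\big(f^{j,l,A}-f\big).
\end{equation}
If its initial law is $\mu_N$, its law at time $t$ is $\mu_{N,t}=\mu_Ne^{t\cL_N}$.

\subsection{Chaos and canonical tensor products}
For a signed measure $\lambda$ on a finite set, $\|\lambda\|=\frac12\sum_x|\lambda(x)|$ is the total variation norm. For $\lambda$ on $\Om^N$, we write $P_k\lambda$ for the marginal on the first $k$ rows, and we call $\lambda$ \emph{symmetric} if it is invariant under permutations of the rows.

\begin{definition}
Symmetric measures $\mu_N\in\cP(\Om^N)$ are \emph{$p$-chaotic} if, for every $k$, one has $P_k\mu_N\to p^{\otimes k}$ as $N\to\infty$.
\end{definition}

\begin{definition}
The \emph{canonical tensor product} $\gamma_N(p)$ is $p^{\otimes N}$ conditioned on the event
\[
\Om_{N,\pi}=\big\{\eta:\ \#\{j:\eta_i(j)=x\}=\lfloor N\pi_i(x)\rfloor\ \text{ for all } i\in[n],\ 1\leq x\leq q_i\big\}.
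\]
The measure $p$ is \emph{irreducible} if, for all $i\in[n]$ and $1\leq x\leq q_i$, there are two strings of positive probability that agree off site $i$ and carry the letters $x$ and $0$ at site $i$.
\end{definition}

For irreducible $p$, the event $\Om_{N,\pi}$ has positive probability for all large $N$; see Proposition \ref{prop:init}.

\subsection{Uniform in time propagation of chaos}
Our first statement is \cite[Theorem 1.5]{CP} with an improved rate. As there, $\Om$ and $\nu$ are fixed and constants may depend on them.

\begin{theorem}\label{th:chaos}
Let $\nu$ be separating, let $p\in\cP(\Om)$, and fix $k\geq1$. If $\mu_N$ is $p$-chaotic, then
\[
\lim_{N\to\infty}\,\sup_{t\geq0}\|P_k\mu_{N,t}-p_t^{\otimes k}\|=0.
\]
If $p$ is irreducible and $\mu_N=\gamma_N(p)$, then there is $C=C(k,p)$, independent of $N$, such that
\begin{equation}\label{eq:rate}
\sup_{t\geq0}\|P_k\mu_{N,t}-p_t^{\otimes k}\|\leq\frac CN.
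\end{equation}
\end{theorem}

\begin{remark}
The bound in \cite{CP} is $C/\sqrt N$, and the possibility of \eqref{eq:rate} is raised in Remark 1.6 there. For $k\geq2$ the order $1/N$ is optimal at every time. Indeed, $\mu_{N,t}$ is symmetric and supported on $\Om_{N,\pi}$. Hence the indicators of $\eta_1(1)=1$ and $\eta_1(2)=1$ have covariance $-\rho(1-\rho)/(N-1)$, where $\rho=\lfloor N\pi_1(1)\rfloor/N$. Under a product measure they are uncorrelated.
\end{remark}

The proof in \cite{CP} follows the scheme of Mischler and Mouhot \cite{MM}. It expands $p_t$ over McKean trees, and derives contraction estimates for the nonlinear flow, for its linearization and for the second order remainder, together with a Wasserstein monotonicity. We need none of these derivative estimates or expansions. A collision only moves entries around, so the \emph{linear} dynamics contracts the largest total variation of a marginal on $m$ \emph{entries}. In this seminorm, $p_t^{\otimes N}$ solves the linear equation up to an error of order $\|p_t-\pi\|/N$, which is integrable in time. Duhamel's formula then gives the result.

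The structure behind this contraction is familiar in population genetics. Rabani, Rabinovich and Sinclair \cite{RRS} compared finite and infinite populations in discrete time. Baake and Hustedt \cite{BH} showed that the moments of the system \eqref{eq:gen} indexed by partitions of the sites obey a closed system of equations, and that the terms absent from the deterministic equation are of lower order. See also \cite{EPB} for the associated duality. Our seminorm is a way of using this closure without writing down the equations.

\subsection{Entropy production for generalized random transpositions}
Let $S_N$ be the symmetric group, and let $\cS_{N,n}=S_N^n$ be the set of arrays whose columns are permutations of $[N]$. The process on $\cS_{N,n}$ generated by \eqref{eq:gen} is the \emph{generalized random transposition} process. It is reversible for the uniform measure, which we denote by $\mu$. For $f>0$, put $\ent f=\mu[f\log f]-\mu[f]\log\mu[f]$. With $\Psi(a,b)=(a-b)\log(a/b)$, the entropy production is
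\[
\cE(f)=-\mu[f\,\cL_N\log f]=\sum_{A\subset[n]}\nu(A)\,\cE_A(f),\qquad
\cE_A(f)=\frac1{2N}\sum_{j<l}\mu\big[\Psi(f^{j,l,A},f)\big].
\]
Let $\alpha(N,n)$ be the infimum of $\cE(f)/\ent f$ over nonconstant $f>0$. Let $\alpha_\bbS(N,n)$ be the same infimum over functions invariant under permutations of the rows. Clearly $\alpha_\bbS\geq\alpha$.

\begin{definition}\label{def:strict}
The measure $\nu$ is \emph{strictly separating} if there are sets $B_i\ni i$, $i\in[n]$, such that
\[
\delta(\nu):=\min_{i\in[n]}\min\{\nu(B_i),\nu(B_i\setminus\{i\})\}>0.
\]
\end{definition}

\begin{theorem}\label{th:ent}
If $\nu$ is strictly separating, then $\alpha(N,n)\geq\delta(\nu)/(2n)$ for all $N\geq2$. For both the one-point and the uniform crossover, and all $N\geq2$,
\begin{equation}\label{eq:alpha}
\alpha_\bbS(N,n)\geq\alpha(N,n)\geq\frac1{2(n+1)}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.8]{CP}. The bounds there are $\alpha\geq1/(4(n+1))$ for the one-point crossover, and $\alpha\geq1/(4n)$, $\alpha_\bbS\geq1/(2(n+2))$ for the uniform crossover.

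We keep two ideas from \cite{CP}. One is to bound the entropy lost by shuffling the columns in $A$ by means of ordinary random transpositions. The other is that two sets differing in one site give access to that site. In \cite{CP} the pieces are assembled using commutation relations, tensorization, Shearer's inequality, and a further argument for symmetric functions. Here we just compose the shuffles along a sequence of sets, and all cases follow from a single inequality, Proposition \ref{prop:path}.

A simple test function shows that \eqref{eq:alpha} is sharp up to a factor close to $2$ when $n$ and then $N$ are large. It replaces the bound $4/n+O(n^{-2})$ of \cite[Proposition 1.11]{CP}, which was derived from the nonlinear equation.

\begin{proposition}\label{prop:upper}
For every $n\geq2$ and every $\nu$, one has $\limsup_{N\to\infty}\alpha_\bbS(N,n)\leq1/(n-1)$.
\end{proposition}

\subsection{Organization of the paper}
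Section \ref{sec:init} treats the canonical tensor product at time zero, and is needed only for \eqref{eq:rate}. Section \ref{sec:chaos} proves Theorem \ref{th:chaos}. Section \ref{sec:ent}, which can be read independently, proves Theorem \ref{th:ent} and Proposition \ref{prop:upper}.

\section{A local limit estimate and chaos}\label{sec:init}
The following estimate is contained in \cite[Theorem 2.6]{CP}. We also use Fourier inversion, and the bound \eqref{eq:psi} below is \cite[Lemma 2.5]{CP}. The argument is shorter because we only compare nearby point probabilities with each other, so that no error term in the Gaussian approximation is required.

\begin{proposition}\label{prop:init}
Let $p$ be irreducible and fix $m\geq1$. Then $p^{\otimes N}(\Om_{N,\pi})>0$ for large $N$, and $\|P_m\gamma_N(p)-p^{\otimes m}\|=O(1/N)$.
\end{proposition}

\begin{proof}
Let $K=\sum_iq_i$, and let $\xi(\sigma)\in\{0,1\}^K$ have coordinates $\ind(\sigma_i=x)$, for $i\in[n]$ and $1\leq x\leq q_i$. Let $\bar\xi$ and $V$ be its mean and covariance matrix under $p$, and set $\zeta=\xi-\bar\xi$. For $w\in\bbR^K$ and $\bbT=[-\pi,\pi]^K$, define
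\[
\psi(\theta)=\sum_\sigma p(\sigma)e^{\ii\scalar\theta{\zeta(\sigma)}},\qquad
h_L(w)=\int_{\bbT}\psi(\theta)^Le^{-\ii\scalar\theta w}\,d\theta.
\]
The function $h_L$ is real, since $\psi(-\theta)=\overline{\psi(\theta)}$. We first show that, uniformly for bounded $w$,
\begin{equation}\label{eq:ratio}
h_L(w)=h_L(0)\big(1+O(1/L)\big),\qquad h_L(0)>0\ \text{ for large }L.
\end{equation}

By irreducibility, each coordinate vector of $\bbR^K$ equals $\xi(\sigma)-\xi(\sigma')$ for some $\sigma,\sigma'$ of positive probability. Thus there is $c>0$ such that, for $\theta\in\bbT$,
\[
1-|\psi(\theta)|^2=\sum_{\sigma,\sigma'}p(\sigma)p(\sigma')\big(1-\cos\scalar\theta{\xi(\sigma)-\xi(\sigma')}\big)\geq2c|\theta|^2,
\]
and consequently
\begin{equation}\label{eq:psi}
|\psi(\theta)|\leq e^{-c|\theta|^2}.
\end{equation}
Substituting $\theta=s/\sqrt L$ and using dominated convergence, we get
\begin{equation}\label{eq:h0}
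L^{K/2}h_L(0)\longrightarrow\int_{\bbR^K}e^{-\scalar s{Vs}/2}\,ds\in(0,\infty).
\end{equation}
Since $\zeta$ is bounded and centered, $|\im\psi(\theta)|\leq C|\theta|^3$. Moreover $|\im z^L|\leq L|z|^{L-1}|\im z|$ for every complex $z$. Hence, for bounded $w$,
\begin{align*}
|h_L(w)-h_L(0)|
&=\Big|\int_\bbT\Big[\big(\cos\scalar\theta w-1\big)\re\psi^L+\sin\scalar\theta w\,\im\psi^L\Big]d\theta\Big|\\
&\leq C'\int_{\bbR^K}\big(|\theta|^2+L|\theta|^4\big)e^{-c(L-1)|\theta|^2}d\theta=O(L^{-K/2-1}).
\end{align*}
Together with \eqref{eq:h0}, this proves \eqref{eq:ratio}.

Now $\Om_{N,\pi}=\{\sum_j\xi(\eta(j))=\lfloor N\bar\xi\rfloor\}$, with integer parts taken coordinatewise. By Fourier inversion,
\[
p^{\otimes N}\big(\Om_{N,\pi}\tc\eta(1),\dots,\eta(m)\big)=\frac{h_{N-m}(w)}{(2\pi)^K},\qquad
w=\lfloor N\bar\xi\rfloor-N\bar\xi-\sum_{j\leq m}\zeta(\eta(j)),
\]
and $|w|\leq(m+1)\sqrt K$. By \eqref{eq:ratio}, this conditional probability is positive for large $N$, and depends on $\eta(1),\dots,\eta(m)$ only through a factor $1+O(1/N)$. By Bayes' rule, the density of $P_m\gamma_N(p)$ with respect to $p^{\otimes m}$ is uniformly $1+O(1/N)$.
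\end{proof}

\section{Uniform in time propagation of chaos}\label{sec:chaos}
We prove the following explicit estimate. It bounds the error for $k$ particles at any time by the error for $kn$ particles at time zero.

\begin{theorem}\label{th:quant}
Let $\nu$ be separating, let $p\in\cP(\Om)$, and let $\mu_N\in\cP(\Om^N)$ be symmetric. If $kn\leq N$, then for all $t\geq0$,
\[
\|P_k\mu_{N,t}-p_t^{\otimes k}\|\leq\|P_{kn}\mu_N-p^{\otimes kn}\|+\frac{3k^2n^4}{D(\nu)N}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:chaos}}
If $\mu_N$ is $p$-chaotic, the right hand side above tends to zero, and it does not depend on $t$. If $\mu_N=\gamma_N(p)$ with $p$ irreducible, it is $O(1/N)$ by Proposition \ref{prop:init} with $m=kn$. Finitely many small values of $N$ are absorbed in the constant $C$. \qed

\subsection{Contraction for the particle system}
For a signed measure $\lambda$ on $\Om^N$ and a set of positions $S\subset[N]\times[n]$, let $\lambda_S$ be the marginal on the entries in $S$. Define the seminorm
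\[
\|\lambda\|_m=\max_{|S|\leq m}\|\lambda_S\|.
\]
The first $k$ rows contain $kn$ entries, and any $m$ entries lie in at most $m$ rows. Hence, for symmetric $\lambda$ and $m=kn\leq N$,
\begin{equation}\label{eq:sandwich}
\|P_k\lambda\|\leq\|\lambda\|_m\leq\|P_m\lambda\|.
\end{equation}

\begin{lemma}\label{lem:contr}
For every signed measure $\lambda$ and all $t\geq0$, one has $\|\lambda e^{t\cL_N}\|_m\leq\|\lambda\|_m$.
\end{lemma}

\begin{proof}
The map $\eta\mapsto\eta^{j,l,A}$ permutes the positions of the array, so the image of $\lambda$ under it has the same seminorm as $\lambda$. The rates in \eqref{eq:gen} do not depend on $\eta$. Therefore $\lambda e^{t\cL_N}$ is a convex combination of images of $\lambda$ under compositions of such maps, and the triangle inequality applies.
\end{proof}

\subsection{Decay for the nonlinear equation}
The next bound is part of \cite[Theorem 1.13]{CP}, and the idea of counting unseparated pairs of sites goes back to \cite{RRS}. It follows directly from Gronwall's lemma.

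\begin{lemma}\label{lem:decay}
For all $t\geq0$, one has $\|p_t-\pi\|\leq\binom n2e^{-D(\nu)t}\|p-\pi\|$.
\end{lemma}

\begin{proof}
Taking the marginal of \eqref{eq:boltz} on $B\subset[n]$ gives
\[
\frac d{dt}\,p_{t,B}=\sum_A\nu(A)\,p_{t,B\cap A}\otimes p_{t,B\setminus A}-p_{t,B}.
\]
Let $d_B(t)=\|p_{t,B}-\pi_B\|$. If $|B|\leq1$, the derivative above vanishes, so $d_B\equiv0$. This settles the case $n=1$. In general, $\pi_B=\pi_{B\cap A}\otimes\pi_{B\setminus A}$, and the total variation distance is subadditive over products. Thus
\[
e^td_B(t)\leq d_B(0)+\int_0^te^s\sum_A\nu(A)\big(d_{B\cap A}(s)+d_{B\setminus A}(s)\big)\,ds.
\]
Put $M(t)=\max_{|B|\geq2}d_B(t)/\binom{|B|}2$. The number of pairs in $B$ not separated by $A$ is $\binom{|B\cap A|}2+\binom{|B\setminus A|}2$, and its mean under $\nu$ is at most $r(\nu)\binom{|B|}2$. It follows that
\[
e^tM(t)\leq M(0)+r(\nu)\int_0^te^sM(s)\,ds.
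\]
Hence $M(t)\leq e^{-D(\nu)t}M(0)\leq e^{-D(\nu)t}\|p-\pi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{th:quant}}
Let $m=kn$, and let
\[
\Delta_s=p_s^{\otimes N}\cL_N-\partial_s\big(p_s^{\otimes N}\big)
\]
be the amount by which $p_s^{\otimes N}$ fails to solve the linear equation. Differentiating $p_s^{\otimes N}e^{(t-s)\cL_N}$ in $s$ and integrating over $[0,t]$, we obtain
\[
\mu_{N,t}-p_t^{\otimes N}=(\mu_N-p^{\otimes N})e^{t\cL_N}+\int_0^t\Delta_s\,e^{(t-s)\cL_N}ds.
\]
All these measures are symmetric. By \eqref{eq:sandwich} and Lemma \ref{lem:contr},
\begin{equation}\label{eq:duhamel}
\|P_k\mu_{N,t}-p_t^{\otimes k}\|\leq\|P_m\mu_N-p^{\otimes m}\|+\int_0^t\|P_m\Delta_s\|\,ds.
\end{equation}

To compute $P_m\Delta_s$, write $q=p_s$ and $\dot q=\partial_sp_s$. Let $\Gamma$ be the Markov kernel on $\Om^2$ that samples $A$ from $\nu$ and exchanges the letters in $A$. The signed measure $\beta=(q\otimes q)(\Gamma-I)$ has total mass zero, and by \eqref{eq:boltz} both of its marginals equal $\dot q$. Since $\Gamma$ preserves $\pi\otimes\pi$,
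\begin{equation}\label{eq:beta}
\|\dot q\|\leq\|\beta\|=\|(q\otimes q-\pi\otimes\pi)(\Gamma-I)\|\leq4\|q-\pi\|.
\end{equation}
Let $\beta^{jl}$ be the product measure on $\Om^m$ with factor $\beta$ in rows $j,l$ and factor $q$ in every other row. Define $\dot q^{\,j}$ in the same way, with factor $\dot q$ in row $j$. Sorting the colliding pairs by how many of their members belong to $[m]$, we find
\[
P_m\big(q^{\otimes N}\cL_N\big)=\frac1N\sum_{j<l\leq m}\beta^{jl}+\frac{N-m}N\sum_{j\leq m}\dot q^{\,j},\qquad
P_m\,\partial_s\big(p_s^{\otimes N}\big)=\sum_{j\leq m}\dot q^{\,j}.
\]
We subtract and use \eqref{eq:beta} and Lemma \ref{lem:decay}:
\[
\|P_m\Delta_s\|\leq\frac{\binom m2+m^2}N\,\|\beta\|\leq\frac{6m^2}N\,\|p_s-\pi\|\leq\frac{3k^2n^4}N\,e^{-D(\nu)s}.
\]
Inserting this in \eqref{eq:duhamel} proves the theorem. \qed

\section{Relative entropy decay}\label{sec:ent}
In this section all functions are positive. We use repeatedly that $a\log(a/b)$, and hence $\Psi(a,b)$, is jointly convex in $(a,b)$.

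\subsection{The case $n=1$}
The next inequality is due to Gao and Quastel \cite{GQ} and to Goel \cite{Goel}. We include the standard induction for completeness. Here $\bbE$ and $\ent$ refer to a uniform $\tau\in S_N$, and $(j\,l)$ is a transposition.

\begin{lemma}\label{lem:rt}
For $g:S_N\to(0,\infty)$, let $e_{jl}=\bbE\,\Psi\big(g(\tau\circ(j\,l)),g(\tau)\big)$. Then
\[
\ent g\leq\frac1N\sum_{j<l}e_{jl}.
\]
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. For $N\geq2$, fix $j$ and let $g_j(x)=\bbE[g(\tau)\tc\tau(j)=x]$. The chain rule for entropy and the induction hypothesis, applied conditionally on $\tau(j)$, give
\[
\ent g\leq\frac1{N-1}\sum_{l<l':\ l,l'\neq j}e_{ll'}+\ent g_j,
\]
where the last entropy is taken under the uniform measure on $[N]$.

Let $U$ be uniform on $[N]$ and independent of $\tau$. Set $X=\tau(j)$, $Y=\tau(U)$ and $\tau'=\tau\circ(j\,U)$, with $\tau'=\tau$ if $U=j$. Then $Y$ is uniform and independent of $\tau$, so $\bbE[g(\tau)\tc X,Y]=g_j(X)$. Replacing $\tau$ by $\tau'$ preserves the law of $(\tau,U)$ and exchanges $X$ with $Y$, so $\bbE[g(\tau')\tc X,Y]=g_j(Y)$. Two applications of Jensen's inequality yield
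\begin{align*}
\ent g_j&\leq\operatorname{Cov}(g_j,\log g_j)=\tfrac12\,\bbE\,\Psi\big(g_j(X),g_j(Y)\big)\\
&\leq\tfrac12\,\bbE\,\Psi\big(g(\tau),g(\tau')\big)=\frac1{2N}\sum_{l\neq j}e_{jl}.
\end{align*}
Averaging over $j$ bounds $\ent g$ by $\big(\frac{N-2}{N(N-1)}+\frac1{N^2}\big)\sum_{j<l}e_{jl}$. The coefficient is at most $1/N$.
\end{proof}

\subsection{Permutation entropies}
For $\eta\in\cS_{N,n}$, $\tau\in S_N$ and $A\subset[n]$, let $\eta\tau_A$ be the array with columns $\eta_i\circ\tau$ for $i\in A$ and $\eta_i$ for $i\notin A$. In particular, $\eta^{j,l,A}=\eta(j\,l)_A$. Define
\[
T_Af(\eta)=\bbE f(\eta\tau_A),\qquad H(f\tc g)=\mu[f\log(f/g)],
\]
with $\tau$ uniform. The operator $T_A$ averages over the orbits of an action of $S_N$, so it is a conditional expectation under $\mu$. The quantity $H(f\tc T_Af)$ is the \emph{permutation entropy} of \cite{CP}. It is the $\mu$-average over $\eta$ of the entropy of the function $\tau\mapsto f(\eta\tau_A)$. Applying Lemma \ref{lem:rt} to that function and averaging over $\eta$, we get
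\begin{equation}\label{eq:one}
H(f\tc T_Af)\leq2\,\cE_A(f).
\end{equation}

Call a sequence $A_0,\dots,A_\ell$ of subsets of $[n]$ \emph{complete} if, for every $i\in[n]$, there is $s$ with $A_{s-1}\triangle A_s=\{i\}$. Here $\triangle$ is the symmetric difference.

\begin{lemma}\label{lem:exact}
If $A_0,\dots,A_\ell$ is complete, then $T_{A_0}\cdots T_{A_\ell}f=\mu[f]$ for every $f$.
\end{lemma}

\begin{proof}
Suppose that $A\triangle B=\{i\}$. We have $T_AT_Bg(\eta)=\bbE\,g((\eta\tau_A)\tau'_B)$ with $\tau,\tau'$ independent and uniform. In this expression the columns in $A\cap B$ are composed with $\tau\circ\tau'$, column $i$ is composed with $\tau$ or with $\tau'$, and the remaining columns are unchanged. Each of $\tau,\tau'$ is uniform and independent of $\tau\circ\tau'$. So $T_AT_Bg$ does not depend on column $i$, whatever $g$ is.

Every $T_C$ acts column by column, and therefore preserves the property of not depending on column $i$. It follows that $T_{A_0}\cdots T_{A_\ell}f$ depends on no column. This constant is $\mu[f]$, since every $T_C$ preserves the mean.
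\end{proof}

The next proof iterates the chain rule along a product of conditional expectations, which need not commute. This device is known; see LaRacuente \cite{LaR}, where it is used to prove quasi-factorization inequalities. In our case the product is exactly the mean, so no constant is lost.

\begin{proposition}\label{prop:path}
If $A_0,\dots,A_\ell$ is complete, then for all $f>0$,
\[
\ent f\leq2\sum_{s=0}^\ell\cE_{A_s}(f).
\]
\end{proposition}

\begin{proof}
For any $g>0$, the function $\log(T_Af/T_Ag)$ is constant on orbits. This fact and joint convexity give
\[
H(f\tc T_Ag)=H(f\tc T_Af)+H(T_Af\tc T_Ag)\leq H(f\tc T_Af)+H(f\tc g).
\]
We iterate this inequality, and use Lemma \ref{lem:exact} and $H(f\tc f)=0$:
\[
\ent f=H(f\tc T_{A_0}\cdots T_{A_\ell}f)\leq\sum_{s=0}^\ell H(f\tc T_{A_s}f).
\]
Now apply \eqref{eq:one}.
\end{proof}

\subsection{Proof of Theorem \ref{th:ent}}
With the sets of Definition \ref{def:strict}, the sequence
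\[
B_1\setminus\{1\},\ B_1,\ B_2\setminus\{2\},\ B_2,\ \dots,\ B_n\setminus\{n\},\ B_n
\]
is complete. For each $i$ we have $\cE_{B_i\setminus\{i\}}(f)+\cE_{B_i}(f)\leq\cE(f)/\delta(\nu)$. Proposition \ref{prop:path} therefore gives $\ent f\leq2n\,\cE(f)/\delta(\nu)$.

Next, for any $A\subset[n]$ the sequence $A\triangle J_0,\dots,A\triangle J_n$ is complete, so
\[
\ent f\leq2\sum_{s=0}^n\cE_{A\triangle J_s}(f).
\]
For the one-point crossover, take $A=\emptyset$. For the uniform crossover, average over a uniformly random $A$, so that each $A\triangle J_s$ is uniform. In both cases the right hand side becomes $2(n+1)\cE(f)$, which proves \eqref{eq:alpha}. \qed

\subsection{Proof of Proposition \ref{prop:upper}}
As in the examples of \cite{CS}, we put almost all the mass on configurations in which all sites are perfectly correlated. Let $R(\eta)\in[n]$ be the number of rows containing the letter $1$. Let $f$ be proportional to $(N\log N)^{-R}$ and normalized by $\mu[f]=1$. This function is invariant under permutations of the rows.

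Under $\mu$, the positions of the letter $1$ in the $n$ columns are independent and uniform. Thus $\mu(R=1)=N^{1-n}$ and $\mu(R=s)\leq n^nN^{s-n}$, so that
\[
\mu[f\ind_{R=s}]\leq n^n(\log N)^{1-s}\,\mu[f\ind_{R=1}].
\]
Hence $\mu[f\ind_{R=1}]\to1$ and $\mu[fR]\to1$ as $N\to\infty$. In particular, $f=(1-o(1))N^{n-1}$ on $\{R=1\}$. Using $f\log f\geq-1/e$ elsewhere, we obtain
\[
\ent f\geq(1-o(1))(n-1)\log N.
\]
A collision increases $R$ by at most one, and can do so only if exactly one of the two rows contains the letter $1$. So $\cL_NR\leq R(N-R)/N\leq R$, and
\[
\cE(f)=\log(N\log N)\,\mu[f\,\cL_NR]\leq(1+o(1))\log N.
\]
Dividing the last two displays completes the proof. \qed

\end{document}
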